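# Kinetics of phase transformations with heterogeneous correlated nucleation: uniform error bounds and the exact law of film closure

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the parabolic growth of hemispherical nuclei that form progressively on a surface, each surrounded by a growing exclusion zone for nucleation. The kinetics of this process has so far been obtained from a second-order truncation of a correlation-function series, with no estimate of the error. Here no closure approximation is made. Surface coverage and deposited volume are expressed through finite sums over actual nuclei, with an explicit error that tends to zero uniformly in time and in the correlation degree $\rho$. Simpler upper and lower bounds, valid at all times, are also derived. We determine the first two terms of the long-time law of film closure. The logarithm of the uncovered fraction behaves as $-S_{ex}/3\rho$, where $S_{ex}$ is the extended surface, whereas the second-order theory gives at most order $\sqrt{S_{ex}}$. Finally, we prove that electrodeposition transients converge to a master curve at large $\rho$.

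## 1-Introduction

The Kolmogorov-Johnson-Mehl-Avrami (KJMA) theory [1] describes a transformation through a Poisson process of nucleation attempts. Attempts that fall where nucleation is impossible, the phantoms, may be retained as long as they transform nothing new. This condition fails in diffusion-controlled deposition for two reasons. With parabolic growth a phantom can overtake the nucleus that contains it. In addition, nucleation is suppressed in a zone larger than the nucleus [2].

The first difficulty was treated by Alekseechkin with the differential critical-region method [3], and by Tomellini and Fanfoni with correlation functions [4,5]. Simulations indicate that its effect on the transformed fraction is at most a few percent [4,5].

Tomellini and Politi [6] treated both difficulties for hemispheres on a substrate, and obtained the coverage, the deposited volume and the current. Their result rests on three approximations: the series is truncated at second order, the pair distribution is a step function, and the actual nucleation rate is taken from the KJMA formula. Accuracy was assessed at $\rho=1$ by comparison with the KJMA kinetics, which is itself approximate there. Later work determines the nucleation rate self-consistently for linear growth with a fixed hard core [7], and extends the method to general growth laws and size distributions [8]. It remains a second-order theory. To our knowledge, neither an error estimate for the kinetics of ref.[6] nor the true long-time law has been given, even for $\rho=1$.

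This work supplies a solution with controlled error, and the long-time law, for the model of ref.[6]. Two tools are borrowed from the theory of random sequential packing: the joint density of the accepted points, due to Huber and Wolpert [9], and localization through chains of blocking events, as used by Penrose and Yukich [10]. The main new ingredient is geometric. The critical region has a core that no outside nucleus can screen, and this core governs both the error and the closure of the film.

Section 2.1 derives the basic exact relations and section 2.2 states the results. Section 2.3 compares them with ref.[6] and treats electrodeposition. The longer proofs are in the Appendix.

## 2-Results and discussion

### 2.1. Critical-region-based theory

Attempts occur on the plane as a Poisson process of rate $I_0$. An attempt becomes an actual nucleus unless it lies in the exclusion zone of an earlier actual nucleus. At time $t$, a nucleus born at $t'$ has radius $\sqrt{\beta(t-t')}$ and its zone has radius $\sqrt{\gamma(t-t')}$. We set

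$$\rho=\gamma/\beta\ge1,\qquad S_{ex}=\tfrac12\pi I_0\beta t^2,\qquad \sigma=S_{ex}/\rho .$$

Let $P(t)$ be the uncovered fraction of the substrate. As in ref.[6], the volume is obtained by slicing the deposit parallel to the surface. A nucleus reaches a point at height $h$ exactly $h^2/\beta$ after reaching its projection. The untransformed fraction at that height is thus $P(t-h^2/\beta)$, and the volume per unit area is

$$V(t)=\frac{\sqrt\beta}{2}\int_0^t\frac{1-P(t')}{\sqrt{t-t'}}\,dt' .\tag{1}$$

Bounds on $P$ therefore give bounds on $V$. A uniform error $\varepsilon$ on $P$ gives an error at most $\varepsilon$ on $V/\sqrt{\beta t}$.

We measure lengths in units of $\sqrt{\beta t}$ and birth times in units of $t/\rho$. Space-time points are written $p=(\mathbf y,u)$ and $q=(\mathbf x,s)$, with $u,s\ge0$ and $r=|\mathbf x|$. The attempts form a Poisson set $\Pi$ of density $\Lambda$, and $P$ is the probability that the critical region $K$ contains no actual nucleus, where

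$$\Lambda=\frac{2\sigma}{\pi},\qquad K=K_\rho=\{s<\rho(1-r^2)\},\qquad \Lambda|K|=S_{ex}.\tag{2}$$

We say that $p$ *blocks* $q$ if $u+|\mathbf x-\mathbf y|^2<s$. Let $B(q)$ be the region of points that block $q$, so that $\Lambda|B(q)|=\sigma s^2$. Let $E(Y)$ be the region blocked by at least one point of a set $Y$. The set $X$ of actual nuclei is the unique solution (Appendix A1) of

$$X=\Pi\setminus E(X).\tag{3}$$

In these units $\rho$ enters only through $K_\rho$, which increases to the cylinder $K_\infty=\{r<1\}$. Hence $P=P(\sigma,\rho)$ is non-increasing in $\rho$ at fixed $\sigma$, and it is also defined for $\rho=\infty$.

Let $X^\circ$ be the actual nuclei obtained when all attempts in $K$ are deleted. By eqn.3, adding or removing phantoms does not change the solution. So $X$ misses $K$ if and only if every attempt in $K$ lies in $E(X^\circ)$. These attempts are independent of $X^\circ$, which gives the exact relation

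$$P=\big\langle e^{-\Lambda|K\setminus E(X^\circ)|}\big\rangle .\tag{4}$$

To see how much of $K$ can be screened from outside, write $\mathbf x=r\mathbf e$ with $|\mathbf e|=1$. Expanding the squares shows that

$$u+|\mathbf x-\mathbf y|^2=(1-r)^2+(1-r)\,(u+|\mathbf y|^2-1)+r\,(u+|\mathbf y-\mathbf e|^2).\tag{5}$$

For $r<1$ and $p\notin K_1$ the last two terms are non-negative. Therefore a point of the *core*

$$C=\{r<1,\ s<(1-r)^2\}\subset K_1,\qquad |C|=\pi/6,$$

can be blocked only from within $K_1$. Any attempt in $C$, whether actual or phantom, implies an actual nucleus in $K_1\subset K$. It follows that

$$e^{-S_{ex}}\le P\le e^{-\sigma/3}.\tag{6}$$

Each $B(q)$ is a rescaled copy of $K_1$, with its own core. Defining $\varphi(Z)=P(Z,1)$, the probability that $q$ is not blocked by an actual nucleus is $\varphi(\sigma s^2)$. The exact nucleation rate is thus

$$I_a(t)=I_0\,\varphi(\rho S_{ex}),\qquad e^{-Z}\le\varphi(Z)\le e^{-Z/3}.\tag{7}$$

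### 2.2. Kinetics of the transformation

**Solution with uniform error.** Fix an integer $d\ge1$. For $\sigma>3d$ set $P_d=0$. For $\sigma\le3d$ let $s_*=\sqrt{3d/\sigma}$, let $W$ be the cylinder $\{|\mathbf y|<1+\sqrt{ds_*},\ u<s_*\}$, and set

$$P_d=\sum_{n=0}^{48d^2}\Lambda^n\!\!\int\limits_{\substack{p_i\in W\setminus K\\ u_1<\dots<u_n}}\!\! e^{-\Lambda|W\setminus E(p_1,\dots,p_n)|}\prod_{i<j}H\big(|\mathbf y_i-\mathbf y_j|^2-u_j+u_i\big)\,dp_1\cdots dp_n ,\tag{8}$$

where $H$ is the Heaviside function. The sum runs over configurations of actual nuclei and contains no unknown rate or correlation function. For all $t$ and all $1\le\rho\le\infty$ (Appendix A1),

$$|P-P_d|\le\varepsilon_d=4e^{-d}+3\sqrt{\pi d}\;\frac{(3/2)^{d+1}}{(d+1)!}.\tag{9}$$

For example, $\varepsilon_8<3\times10^{-3}$ and $\varepsilon_{10}<3\times10^{-4}$. An accuracy $\varepsilon$ on the coverage and on $V/\sqrt{\beta t}$ needs $O(\ln^2(1/\varepsilon))$ terms, whatever the time and the correlation degree. The integrals are of high dimension, however, so simpler formulae are also useful.

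**Explicit bounds.** The next three estimates hold at all times (Appendix A2). With $\kappa=\rho^3/(1+\rho)^3$, the first is

$$e^{-S_{ex}}\big(1+\psi\,e^{-4\rho S_{ex}/15}\big)\le P\le e^{-S_{ex}+\psi},\tag{10}$$

$$\psi=2\rho S_{ex}\sum_{k\ge1}\frac{(\kappa S_{ex})^k}{k!\,(2k+1)(2k+2)} .\tag{11}$$

In particular, $\ln P=-S_{ex}+\rho\kappa S_{ex}^2/6+O(S_{ex}^3)$ at fixed $\rho$. Eqn.10 is most accurate for $\rho$ near one.

The second estimate remains useful at large $\rho$:

$$P\le P_+=\exp\left\{2\int_0^1 r\,\ln\left[1-2\sigma\int_0^{\rho(1-r^2)}e^{-2\sigma s-\Lambda G(r,s)}ds\right]dr\right\}.\tag{12}$$

Here $G(r,s)=|B(q)\setminus K|=\int_0^s\bar\omega\,du$. The quantity $\bar\omega$ is the area of the part of a disk of radius $\sqrt{s-u}$ that lies outside a disk of radius $\sqrt{1-u/\rho}$, the centres being at distance $r$.

Like the kinetics of ref.[6], $P_+$ is a threefold quadrature of a two-disk area and is exact through order $S_{ex}^2$. In addition, it is a rigorous bound and it has the exact leading decay rate at long times.

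For the third estimate, let

$$m=2S_{ex}\int_0^1(1-\zeta)\,\varphi(\rho S_{ex}\zeta^2)\,d\zeta$$

be the extended surface of the actual nuclei. Let $M_2$ be the hard-disk pair integral of ref.[6], recalled in eqn.A5. Then

$$m\,e^{-a}\le1-P\le m-M_2\,e^{-a/2},\qquad a=(1-\kappa)S_{ex}\le3\sigma .\tag{13}$$

The relative width of this interval is at most $3\sigma$, for every $\rho$.

**Law of film closure.** As $\sigma\to\infty$, uniformly for $1\le\rho\le\infty$ (Appendix A3),

$$-\ln P=\frac{\sigma}{3}+\left(\frac{4\pi^2\sigma}{3}\right)^{1/3}(\ln\sigma)^{2/3}\left[1+O\!\left(\frac{\ln\ln\sigma}{\ln\sigma}\right)\right].\tag{14}$$

The proof exhibits a mechanism that attains this rate. A ring of nuclei forms very early, just too far away to cover the point by time $t$. Their exclusion zones screen almost all of $K$ except the core. The first term of eqn.14 is the cost of keeping the core empty. The second balances the cost of the ring against that of the gaps between its zones. A related boundary effect occurs for large Poisson-Voronoi cells [11].

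For the same process in a homogeneous $D$-dimensional system with extended volume $X_{ex}$, the argument gives

$$-\ln P\sim \frac{X_{ex}}{(D+1)\rho}.$$

Thus, even at $\rho=1$, the KJMA formula overestimates the final decay rate for parabolic growth by a factor of 3 in two dimensions and 4 in three.

### 2.3. Comparison with the second-order theory

#### 2.3.1 Surface coverage and nucleation rate

Let $P_{II}$ be the uncovered fraction of ref.[6], that is, its eqn.6 at $h=0$. For $\rho=1$, neglecting the overlap term, integration by parts in its eqn.13 gives

$$\ln P_{II}=1-e^{-2S_{ex}}+\frac\pi4\,\mathrm{erf}^2\sqrt{S_{ex}}-\sqrt{2\pi S_{ex}}\;\mathrm{erf}\sqrt{2S_{ex}} .\tag{15}$$

Direct substitution in eqns.10 and 15 gives the following values, with the bounds rounded outwards.

| $S_{ex}$ | KJMA | lower bound on $P$ | upper bound on $P$ | eqn.15 |
|---|---|---|---|---|
| 1 | 0.3679 | 0.3738 | 0.3759 | 0.3790 |
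| 2 | 0.1353 | 0.1422 | 0.1478 | 0.1602 |
| 3 | 0.0498 | 0.0543 | 0.0610 | 0.0759 |
| 4 | 0.0183 | 0.0206 | 0.0266 | 0.0394 |

Both earlier formulae fall outside the interval. In every row the error of eqn.15 exceeds the whole width of the interval, so either bound is closer to the exact value. The neglected overlap term is positive, and restoring it increases the discrepancy. By eqn.7, the same bounds enclose $I_a/I_0$ for every $\rho$ when the first column is read as $\rho S_{ex}$.

At long times the discrepancy is qualitative. For all $t$ and $\rho$ (Appendix A4),

$$P_{II}\ge e^{-\sqrt{2\pi\sigma}} .\tag{16}$$

The limiting Avrami exponent, $\lim\ln(-\ln P)/\ln t$, is therefore at most 1 in the second-order theory, while its exact value is 2. Inserting the exact nucleation rate into that theory does not remove the defect. This regime concerns the last pinholes of the film and has little effect on the deposited volume.

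#### 2.3.2 Application to electrodeposition

Ref.[6] observed that its truncated kinetics, without overlap terms, depends only on $S_{ex}/\rho$ when $\rho$ and $\rho S_{ex}$ are large. This scaling holds for the exact process, uniformly in time (Appendix A4):

$$0\le P(\sigma,\rho)-P(\sigma,\infty)\le 3/\rho .\tag{17}$$

Put $\tau=\sqrt\sigma$, which is proportional to $t$, and $S_\rho(\tau)=1-P(\tau^2,\rho)$. The current density is $J=(zF/v_c)\,dV/dt$, with $z$ the valence, $F$ Faraday's constant and $v_c$ the molar volume. Eqn.1 gives

$$J=\frac{zF}{2v_c}\left(\frac{\pi I_0\beta^3}{2\rho}\right)^{1/4}j_\rho(\tau),\qquad j_\rho(\tau)=\int_0^\tau\frac{S_\rho'(\tau')}{\sqrt{\tau-\tau'}}\,d\tau' ,\tag{18}$$

and we show in Appendix A4 that

$$\sup_\tau|j_\rho(\tau)-j_\infty(\tau)|\le 9\rho^{-1/2}.\tag{19}$$

The master curve $j_\infty$ is continuous, is not identically zero, and vanishes at $\tau=0$ and as $\tau\to\infty$. Consequently, at fixed $I_0$ and $\beta$, the peak current is asymptotically proportional to $\rho^{-1/4}$ and occurs at a time of order $\rho^{1/2}$.

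## Conclusions

The exclusion-zone model with parabolic growth has been treated without truncating the correlations, assuming a pair distribution, or approximating the nucleation rate. Eqns.1, 8 and 9 determine coverage and volume to any prescribed accuracy, uniformly in time and correlation degree. Eqn.14 gives the closure of the film, which both the KJMA and the second-order theories describe incorrectly.

We have not obtained an elementary expression for the whole curve. For large $\rho$ and $\sigma$ of order one or more, the explicit lower bounds on $P$ are weak, and a narrow two-sided estimate requires eqn.8. As in ref.[6], the effect of overlapping diffusion fields on the growth law is not included.

## Appendix

We use two standard properties of the Poisson process [12]. The first is the Mecke formula: for $f\ge0$, the mean of $\sum f(p_1,\dots,p_n;\Pi)$ over ordered $n$-tuples of distinct attempts is

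$$\Lambda^n\int\big\langle f(p_1,\dots,p_n;\Pi\cup\{p_1,\dots,p_n\})\big\rangle\,dp_1\cdots dp_n .$$

The second is the exponential formula $\langle\exp\sum_{p\in\Pi}g(p)\rangle=\exp[\Lambda\int(e^g-1)\,dp]$, for $g\ge0$.

### *A1-Chains of attempts and proof of eqn.9*

A chain of length $k$ behind $q$ is a sequence of attempts $q_1\in B(q),\ q_2\in B(q_1),\dots,q_k\in B(q_{k-1})$. The mean number of such chains satisfies $c_0=1$ and $c_{k+1}(s)=2\sigma\int_0^s(s-u)c_k(u)\,du$. Hence

$$c_k(s)=\frac{(2\sigma s^2)^k}{(2k)!}.\tag{A1}$$

The sum over $k$ is finite, so almost surely each attempt has finitely many chains behind it. Eqn.3 is then solved uniquely by induction on birth time. By the Cauchy-Schwarz inequality, $q_k$ lies within spatial distance $\sqrt{ks}$ of $q$.

For $\sigma>3d$, eqn.9 follows from eqn.6. Assume now $\sigma\le3d$, so that $s_*\ge1$, and let $X'$ be the actual nuclei generated by $\Pi\cap W$ alone.

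A set of attempts in $W$ equals $X'$ exactly when none of them blocks another and together they block all other attempts in $W$. By the Mecke formula, the density of this event is $\Lambda^n$ times the integrand of eqn.8 (compare [9]). So eqn.8, summed over all $n$, is the probability that $X'$ misses $K$. Three errors remain.

*Truncation of the sum.* The number $N_W$ of attempts in $W$ is Poisson with mean

$$2\sigma s_*(1+\sqrt{ds_*})^2\le8d\sigma s_*^2=24d^2 .$$

The omitted terms total at most $\langle2^{N_W}\rangle\,2^{-48d^2}\le(e/4)^{24d^2}\le e^{-d}$.

*Late nuclei.* By eqn.7, the mean number of points of $X\cap K$ born after $s_*$ is at most

$$2\sigma\int_{s_*}^\infty e^{-\sigma s^2/3}ds\le\frac{3}{s_*}e^{-d}\le3e^{-d}.$$

*Boundary effects.* Call an attempt discrepant if it belongs to exactly one of $X$ and $X'$. If an attempt $p\in W$ is discrepant, then $B(p)$ contains another discrepant attempt.

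Suppose $q\in K\cap W$ is discrepant. The first $d$ points of any chain behind $q$ stay in $W$, so there is a chain of length $d+1$ behind $q$. Moreover, $B(q)\subset W$ and $q$ is actual in one of the two processes, so the core of $B(q)$ contains no attempt. By the Mecke formula, the probability that such a $q$ exists is at most

$$2\sigma\int_0^\infty c_{d+1}(s)\,e^{-\sigma s^2/3}ds=\sqrt{3\pi\sigma}\;\frac{(3/2)^{d+1}}{(d+1)!}.\tag{A2}$$

If $K$ contains no late nucleus and $K\cap W$ no discrepant attempt, then $X\cap K=X'\cap K$. Adding the three errors and using $\sigma\le3d$ proves eqn.9.

### *A2-Proof of the explicit bounds*

**Eqn.10.** Completing the square, the volume of $K$ blocked by a point $p$ is

$$v(p)=\int\big[\rho(1-|\mathbf x|^2)-u-|\mathbf x-\mathbf y|^2\big]_+d\mathbf x=\frac{\pi}{2(1+\rho)}\Big[\rho-u-\frac{\rho|\mathbf y|^2}{1+\rho}\Big]_+^2 .$$

Introduce coordinates $\zeta,\xi$ by $u=\rho\zeta$ and $|\mathbf y|^2=(1+\rho)(1-\zeta)-\rho\xi$, and put $Z=\rho S_{ex}$. After angular integration,

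$$\Lambda\,dp=2Z\,d\xi\,d\zeta,\qquad \Lambda v=\kappa S_{ex}\,\xi_+^2,\qquad p\notin K\iff\xi\le1-\zeta .\tag{A3}$$

Eqn.4 reads $e^{S_{ex}}P=\langle e^{\Lambda|K\cap E(X^\circ)|}\rangle$. The volume in the exponent is at most $\sum_{p\in\Pi\setminus K}v(p)$. The exponential formula then gives the upper bound, with

$$\psi=2Z\int_0^1(1-\xi)\big(e^{\kappa S_{ex}\xi^2}-1\big)d\xi ,$$

whose expansion is eqn.11.

For the lower bound, keep only the attempt $p\notin K$ with the largest $\xi>0$, and only when $B(p)$ contains no attempt, so that $p\in X^\circ$. The two regions required to be empty have mean occupations $Z(1-\xi)^2$ and $Z\zeta^2$. Hence

$$e^{S_{ex}}P\ge1+2Z\int_0^1d\xi\int_0^{1-\xi}d\zeta\,\big(e^{\kappa S_{ex}\xi^2}-1\big)\,e^{-Z[(1-\xi)^2+\zeta^2]}.$$

On this triangle, with weight $\xi^{2k}$ and $k\ge1$, the mean of $(1-\xi)^2+\zeta^2$ is $8/[(2k+3)(2k+4)]\le4/15$. Jensen's inequality, applied term by term, gives the lower bound.

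**Eqn.12.** For $r<1$ define

$$T(\mathbf x)=\min\Big\{\rho(1-r^2),\ \min_{p\in\Pi\setminus K}\big(u+|\mathbf x-\mathbf y|^2\big)\Big\}.$$

Since $X^\circ\subset\Pi\setminus K$, eqn.4 and Hölder's inequality give

$$P\le\Big\langle e^{-\Lambda\int_{r<1}T\,d\mathbf x}\Big\rangle\le\exp\Big[\frac1\pi\int_{r<1}\ln\big\langle e^{-2\sigma T(\mathbf x)}\big\rangle\,d\mathbf x\Big].\tag{A4}$$

For $s<\rho(1-r^2)$, the probability that $T>s$ is $e^{-\Lambda G(r,s)}$. Integration by parts turns the right-hand side into $P_+$.

By eqn.5, $T\ge(1-r)^2$, so $P\le P_+\le e^{-\sigma/3}$. Together with eqn.14, this shows that $P_+$ has the exact leading decay rate.

At short times and fixed $\rho$, the variable $Y=2\sigma[\rho(1-r^2)-T]$ lies in $[0,2S_{ex}]$ and is non-zero with probability $O(S_{ex})$. Thus $\ln\langle e^Y\rangle=\langle Y\rangle+O(S_{ex}^3)$. The disk average of $\langle Y\rangle$ is at most $\Lambda^2\int_{p\notin K}v\,dp=\rho\kappa S_{ex}^2/6$. Since also $P_+\ge P$, the two agree through second order.

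**Eqn.13.** For $p\in K$, let $A(p)$ be the part of $K$ that is later than $p$ and not blocked by it. By eqn.A3,

$$\Lambda|A(p)|=S_{ex}\big[(1-\zeta)^2-\kappa\xi^2\big]\le a ,$$

because $\xi>1-\zeta$. Let $N$ be the number of actual nuclei in $K$, so that $\langle N\rangle=m$.

If $p$ is actual and $A(p)$ contains no attempt, then $p$ is the last actual nucleus in $K$. The first condition depends on earlier attempts and the second on later ones, so they are independent. At most one $p$ satisfies both, which gives $1-P\ge me^{-a}$.

For the other bound, use $1-P=m-\langle(N-1)_+\rangle$. Count the pairs $(p,q)$ in which $q$ is the earliest attempt in $A(p)$ and neither $B(p)$ nor $B(q)$ contains an attempt. Both points are then actual, so there are at most $(N-1)_+$ such pairs. Therefore

$$\langle(N-1)_+\rangle\ge\Lambda^2\int_Kdp\int_{A(p)}dq\;e^{-\sigma(u^2+s^2)}\,e^{-\Lambda|A_s(p)|},$$

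where $A_s(p)$ is the part of $A(p)$ earlier than $s$.

Both exponentials decrease with $s$. The average of the second over $A(p)$ is at least $(1-e^{-a})/a\ge e^{-a/2}$. Chebyshev's integral inequality now gives $\langle(N-1)_+\rangle\ge M_2e^{-a/2}$, with

$$M_2=\Lambda^2\int_Kdp\int_{A(p)}dq\;e^{-\sigma(u^2+s^2)}.\tag{A5}$$

This is the second term in the exponent of eqn.6 of ref.[6], at $h=0$.

### *A3-Proof of the closure law*

Put $L=\ln\Lambda$, $\epsilon=1/L$ and $c=2\pi^3/9$, and take $\Lambda$ large. Eqn.14 is equivalent to

$$-\ln P=\frac{\pi\Lambda}{6}+(3c\Lambda L^2)^{1/3}\Big[1+O\Big(\frac{\ln L}{L}\Big)\Big].\tag{A6}$$

By monotonicity in $\rho$, it suffices to bound $P$ from above for $\rho=1$ and from below for $\rho=\infty$.

**Upper bound, $\rho=1$.** Let $\delta=\Lambda^{-2/3}L^2$. Call an attempt *near* if $u\le\delta$ and $0\le u+|\mathbf y|^2-1\le\delta$. The number $n$ of near attempts is Poisson with mean $\mu=\pi\Lambda\delta^2$. Let $\alpha(\vartheta)$ be the angular distance from the direction $\vartheta$ of $\mathbf x$ to the closest near attempt, with $\alpha=\infty$ if $n=0$.

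We bound the excess $T-(1-r)^2$ using eqn.5:

- An attempt outside $K_1$ that is not near gives an excess of at least $r(1-r)\delta$.
- The cap $1-r^2$ gives an excess $2r(1-r)$, which is larger than this.
- A near attempt gives at least $r|\mathbf y-\mathbf e|^2\ge r\sin^2\min(\alpha,\pi/2)$.

Since $\sin^2x\ge x^2(1-x^2/3)$, for $r\le1-\epsilon$ we obtain

$$T-(1-r)^2\ge(1-\epsilon)\,r\,\min(\epsilon\delta,\alpha^2).$$

Set $n_0=\pi/\sqrt{\epsilon\delta}$ and $\bar n=\max(n,n_0)$. The set of directions with $\alpha\le x$ has measure at most $2\bar nx$, and $(\pi/\bar n)^2\le\epsilon\delta$. Hence

$$\int_0^{2\pi}\min(\epsilon\delta,\alpha^2)\,d\vartheta\ge\int_0^{2\pi}\Big(\frac{\vartheta}{2\bar n}\Big)^2d\vartheta=\frac{2\pi^3}{3\bar n^2}.$$

Integration over $r$ gives $\int T\,d\mathbf x\ge\pi/6+c'/\bar n^2$, with $c'=(1-\epsilon)^4c$.

A value $n>n_0$ has probability at most $(e\mu/n_0)^n=e^{-n-bn}$, where $b=\frac23L-\frac92\ln L-2$. The first inequality of eqn.A4 then yields

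$$e^{\pi\Lambda/6}P\le e^{-c'\Lambda/n_0^2}+\sum_{n>n_0}e^{-n}e^{-bn-c'\Lambda/n^2}\le e^{-c'\Lambda^{1/3}L/\pi^2}+e^{-3(c'\Lambda b^2/4)^{1/3}},$$

where the last step uses the inequality of arithmetic and geometric means. The first term is negligible compared with the second, whose exponent is the one required by eqn.A6.

**Lower bound, $\rho=\infty$.** Now let $\delta=\Lambda^{-2/3}/L$ and $n=\lceil(3c\Lambda/L)^{1/3}\rceil$. For $j=1,\dots,n$, define a cell by $1<|\mathbf y|<1+\delta$, $u<\delta$, and polar angle within $\epsilon\pi/n$ of $2\pi j/n$. Each cell has volume at least $2\pi\epsilon\delta^2/n$. Let $\alpha_0(\vartheta)$ be the angular distance to the closest angle $2\pi j/n$, and put

$$Q=\{|\mathbf y|<2,\ u<\delta\},$$

$$R=\big\{r<1,\ s\le(1-r)^2+4\delta+(1+\delta)\,r\,(\alpha_0+\epsilon\pi/n)^2\big\}.$$

Consider the event that each cell contains exactly one attempt and $Q\cup R$ contains no other.

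Any point blocking one of these $n$ attempts lies in $Q$, within spatial distance $\sqrt\delta$ of it. Different cells are more than $1/n>\sqrt\delta$ apart. So all $n$ attempts are actual.

Let $(\mathbf y,u)$ be the attempt in the cell whose central angle is closest to that of $\mathbf x$. Then

$$u+|\mathbf x-\mathbf y|^2\le\delta+(1-r+\delta)^2+(1+\delta)\,r\,(\alpha_0+\epsilon\pi/n)^2 .$$

Hence all of $K_\infty\setminus R$ is blocked, and $K_\infty$ contains no actual nucleus. Moreover,

$$|Q\cup R|\le\frac\pi6+8\pi\delta+(1+\delta)(1+\epsilon)^3\frac{c}{n^2}.$$

The event has probability at least $(2\pi\epsilon\Lambda\delta^2/n)^n\,e^{-\Lambda|Q\cup R|}$, so

$$-\ln P\le\frac{\pi\Lambda}{6}+n\Big[\frac23L+O(\ln L)\Big]+\frac{c\Lambda}{n^2}\big[1+O(\epsilon)\big]+O(\Lambda^{1/3}/L).$$

With the chosen $n$ this is eqn.A6, and the proof is complete.

**Leading term in $D$ dimensions.** Eqn.5 is unchanged and $|C|/|K|=1/[(D+1)\rho]$, which gives the upper bound on $P$. For the lower bound, repeat the construction with cells placed just outside a fixed finite net on the unit sphere. Take their size and duration fixed, and so small that they cannot block one another. This gives

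$$\limsup_{\Lambda\to\infty}\frac{-\ln P}{\Lambda}\le|Q\cup R| .$$

The right-hand side tends to $|C|$ as the net is refined and the cells shrink.

### *A4-Proof of eqns.16, 17 and 19*

In the present units, the kinetics of ref.[6] reads

$$-\ln P_{II}=\Lambda\int_Ke^{-\sigma s^2}dq+\Lambda^2\int_Kdq\int_{K\cap B(q)}dp\;e^{-\sigma(s^2+u^2)} .$$

Enlarge $K$ to $K_\infty$ for $q$, and drop the restriction $p\in K$. The first term is then at most $\sqrt{\pi\sigma}$. The second is at most

$$4\sigma^2\int_0^\infty ds\int_0^s(s-u)\,e^{-\sigma(s^2+u^2)}du=(\sqrt2-1)\sqrt{\pi\sigma}.$$

This proves eqn.16. If the exact rate is used instead, eqn.7 shows that these two bounds increase by factors of at most $\sqrt3$ and $3\sqrt3$. The exponent is still $O(\sqrt\sigma)$.

The difference in eqn.17 is at most the mean number of actual nuclei in $K_\infty\setminus K_\rho$. The section of this region at time $s$ has area at most $\pi s/\rho$. The mean number is therefore at most

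$$\frac{2\sigma}{\rho}\int_0^\infty s\,e^{-\sigma s^2/3}ds=\frac3\rho .$$

For eqn.19, note that each nucleus covers new area at a rate of at most $\pi\beta$. By eqn.7, the density of actual nuclei never exceeds $\sqrt{3I_0/2\gamma}$. Hence $S_\rho$ is Lipschitz, with $0\le S_\rho'\le\sqrt{3\pi}$, and by eqn.17 the same holds for $S_\infty$. This justifies eqn.18, and shows that $j_\rho$ is continuous with $j_\rho(0)=0$.

Split the integral for $j_\infty-j_\rho$ at $\tau'=\max(\tau-\delta,0)$, with $\delta>0$ arbitrary. The later part is at most $2\sqrt{3\pi\delta}$ in modulus. By the second mean value theorem and eqn.17, the earlier part is at most $3/(\rho\sqrt\delta)$. Optimizing over $\delta$ gives

$$|j_\infty-j_\rho|\le2\big(6\sqrt{3\pi}/\rho\big)^{1/2}<9\rho^{-1/2}.$$

Finally, for $\tau>2\delta$, splitting at $\tau/2$ and $\tau-\delta$ and using eqn.6 gives

$$j_\infty(\tau)\le\sqrt{2/\tau}+e^{-\tau^2/12}/\sqrt\delta+2\sqrt{3\pi\delta}.$$

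Letting $\tau\to\infty$ and then $\delta\to0$ shows that $j_\infty$ vanishes at infinity.
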